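\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\nb}{\bar n}
\newcommand{\zxz}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title[Uniform mass equidistribution on a nonsplit torus]{Weyl sums of newforms along $p$-adic horocycles and uniform mass equidistribution on a nonsplit torus}
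\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu showed that the mass of a newform of level $N=p^c$, restricted to a nonsplit torus, equidistributes against each fixed character as $c\to\infty$. We prove this for all characters of the torus at once, whatever their conductor, with error $O(N^{-1/350})$. The result holds over every number field and for every sufficiently powerful level, when the conductor of the central character is at most the square root of the level at each prime. For the characters of largest conductor, we write the newform locally as a sum of plane waves and bound the norm of a matrix built from the returns of the torus orbit.
\end{abstract}
\maketitle

\section{Introduction}

Let $\E/\F$ be a quadratic extension of number fields, with $\E$ embedded in $M_2(\F)$, and give $[T]=\A_\F^*\E^*\backslash\A_\E^*$ its probability measure. In \cite{Hu16} Hu considered the integrals
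\begin{equation}\label{eq:weyl}
\int_{[T]}|f|^2(t)\,\Omega(t)\,dt,
\end{equation}
where $f$ is an $L^2$-normalized cuspidal newform on $\GL_2$ with bounded archimedean components and $\Omega$ is a character of $[T]$. His main theorem \cite[Theorem 6.1]{Hu16} states that \eqref{eq:weyl} tends to $\int\Omega$ when $\Omega$ is fixed and the level is $\p^c$ with $c\to\infty$.

A later proof \cite{Hu20} starts from effective quantum unique ergodicity in the depth aspect, which goes back to Nelson, Pitale and Saha \cite{NPS}. For holomorphic newforms over $\Q$, Guo \cite{Guo} has treated vertical geodesics in squarefree level. Guo and Peng \cite{GP} have treated any compactly supported measure on the modular surface, in any level. These results all concern a fixed test function. In this paper the test character is arbitrary and may depend on $f$.

\subsection{Uniformity in the test character}
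Let $f$ have level $\prod\p^{c_\p}$, of norm $N$, and let $N_0$ be the norm of $\prod\p$. We assume that its central character $\omega$ satisfies
\begin{equation}\label{eq:hyp}
c(\omega_\p)\le c_\p/2\quad\text{for all }\p,
\end{equation}
where $c(\cdot)$ is the exponent of the conductor. In Theorem \ref{thm:main} we prove that
\begin{equation}\label{eq:main}
\sup_{\Omega}\Big|\int_{[T]}\big(|f|^2-M_f\big)(t)\,\Omega(t)\,dt\Big|\ll N_0^{A}N^{-1/350}.
\end{equation}
The supremum is over all characters of $[T]$, and $A$ depends only on $\F$. The main term $M_f$ equals $1$ if $\F=\Q$ or if $f$ is not dihedral; see \eqref{eq:Mf} and Remark \ref{rem:Mf}. In Hu's setting $N_0$ is constant. No prime and no splitting behaviour is excluded.

To see the difficulty, take level $\p^c$ and $\Omega$ of conductor $\p^m$, and let $q=\Nm\p$. The integral vanishes if $m-c$ is large. Otherwise, heuristically, about $q^m$ forms contribute to its spectral expansion, and the Lindel\"of hypothesis bounds each term by about $(Nq^m)^{-1/2}$. The total $(q^m/N)^{1/2}$ saves nothing at $m=c$, which is the typical case.

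By Parseval's identity, \eqref{eq:weyl} equals $\sum_\chi P(\chi\Omega)\overline{P(\chi)}$, where $P(\chi)=\int f\chi$ is Waldspurger's period. So \eqref{eq:main} is a power saving for every shifted correlation of these periods. Related correlations are studied in \cite{BB,BBR} by fractional moments and mollifiers. We also deduce that the mass equidistributes against almost every translate of an arbitrary $L^2$ test function (Corollary \ref{cor:main}).

We have not optimized the exponent. The bound is trivial for squarefree levels. Condition \eqref{eq:hyp}, which is not part of the statement in \cite{Hu16}, excludes exactly the principal series induced from two characters of different conductors. We prove nothing about that case.

\subsection{Sketch of the proof}
On a newform, a small subgroup of the torus acts like the lower unipotent subgroup. So we bound Weyl sums of $|f|^2$ along an arbitrary $\p$-adic horocycle (Theorem \ref{thm:horo}). The average of $|f|^2$ over a short piece of horocycle is invariant under a much larger group $J_r$. It is bounded in $L^2$ by a fourth moment estimate. There are then three ranges.
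\begin{enumerate}
\item[(i)] For $m<c/2$ we use the extra invariance and the decay of matrix coefficients, in the manner of \cite{Ve}.
\item[(ii)] For $m$ away from $0$ and $c$, the Weyl sum is an inner product with a Poincar\'e series of small norm.
\item[(iii)] For $m$ near $c$ we take $r=\lfloor c/4\rfloor$. On each $J_r$-orbit, $f$ is a sum of plane waves with frequencies on a hyperbola. Each return of the horocycle to this orbit contributes a weighted shift matrix acting on their coefficients. The sum of these matrices has small norm, because of cancellation in a complete exponential sum.
\end{enumerate}

The fourth moment estimate is an analogue of Ki's theorem \cite{Ki}. Fischer \cite{Fi} proved it over $\Q$ for powers of a fixed odd prime and trivial central character. We need it more generally and give a separate proof. Like theirs, it uses the fourth moment of Hecke eigenvalues. Its local part is a $TT^*$ argument, as in Marshall's work \cite{Ma}.

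\subsection{Organization of the paper}
Section 2 fixes notation and lists the results we quote. Section 3 is local. Section 4 bounds the fourth moment, and Section 5 treats the three ranges. Section 6 deduces \eqref{eq:main}.

\section{Notations and previous results}

Let $G=\mathrm{PGL}_2$ and $X=G(\F)\backslash G(\A)$, and put
\[
n(b)=\zxz1b01,\qquad \nb(s)=\zxz10s1,\qquad a(y)=\zxz y001 .
\]
At a prime $\p$ we have the ring of integers $O$, a uniformizer $\varpi$, the valuation $v$, the residue cardinality $q$, and an additive character $\psi$ of level $0$. Let $K=\GL_2(O)$, with principal congruence subgroups $K(j)$ and the usual subgroups $K_0(\varpi^j)$ and $K_1(\varpi^j)$. The same letters denote their images in $G$. We give $O$, $O^*$, $K$ and $X$ volume $1$. Write $K_{\rm fin}=\prod_\p K_\p$.

Throughout, $f$ is a unit vector in a cuspidal representation $\pi$ of $\GL_2(\A)$, and is a newvector at all finite places. The central character is unitary and satisfies \eqref{eq:hyp}. \emph{Bounded archimedean components} means that the parameters of $\pi_\infty$ are bounded and the $K_\infty$-types of $f$ lie in a fixed finite set. Implied constants may depend on these bounds and on $\F$. Let $S$ be the set of primes dividing the level, and put $k_\p=\lceil c_\p/2\rceil$. Define
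\begin{equation}\label{eq:Mf}
M_f=\sum_{\chi^2=1}\langle|f|^2,\chi\circ\det\rangle\,\chi\circ\det .
\end{equation}
Only Hecke characters $\chi$ unramified at all finite places and with $\pi\otimes\chi\simeq\pi$ contribute.

In local statements, $x\lesssim y$ means $|x|\le q^Cy$. In global statements it means $x\ll_\epsilon N_0^CN^\epsilon y$ for all $\epsilon>0$. In both cases $C$ depends only on $\F$. When several primes are involved, $c,k,e,r,\dots$ denote tuples, $q^e$ means $\prod q_\p^{e_\p}$, and local objects are replaced by their products. For example $q^c=N$.

\subsection{Newvectors}\label{sec:newvec}
Fix $\p\in S$ and write $\pi$ for $\pi_\p$. We use the Kirillov model, in which
\[
n(b)\varphi(y)=\psi(by)\varphi(y),\qquad a(t)\varphi(y)=\varphi(ty),\qquad \|\varphi\|^2=\int|\varphi|^2\,d^*y .
\]
The newvector $\varphi^0$ satisfies $\int\varphi^0(y)|y|^{s-1/2}d^*y=L(s,\pi)$. The vectors fixed by $K_1(\varpi^d)$ are spanned by the $a(\varpi^{-j})\varphi^0$ with $0\le j\le d-c$ \cite{Ca}. We extend characters $\nu$ of $O^*$ by $\nu(\varpi)=1$. Then:
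\begin{enumerate}
\item[(T1)] If $c\ge3$ and $c(\nu)<c/2$, then $c(\pi\otimes\nu)=c$ and $L(s,\pi\otimes\nu)=1$.
\item[(T2)] At most $2q^{d/2}$ characters $\nu$ have $c(\pi\otimes\nu)\le d$, and at most two have $L(s,\pi\otimes\nu)\ne1$.
\end{enumerate}
For supercuspidal $\pi$, both follow from the equality $c(\pi\otimes\nu)=\max(c(\pi),2c(\nu))$, valid when $c(\pi)\neq2c(\nu)$ \cite[Proposition 3.4]{Tu}. Otherwise they are read off from the inducing characters, which for $c\geq3$ both have conductor exponent $c/2$ by \eqref{eq:hyp}.

\subsection{Global estimates}
We use the bound $7/64$ towards the Ramanujan conjecture \cite{BB11}. It gives the following decay of matrix coefficients \cite[Section 9.1]{Ve}. Let $S'\subset S$. Let $F\in L^2(X)$ be orthogonal to all $\chi\circ\det$, and suppose its $K_{S'}$-translates span a space of dimension $\lesssim1$. Then
\begin{equation}\label{eq:decay}
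\langle gF,F\rangle\lesssim q^{-3j/4}\|F\|_2^2\qquad\text{for } g\in K_{S'}\,a(\varpi^{2j})K_{S'},\ j\ge0 .
\end{equation}

By \cite{GJ} and \cite{Br}, the normalized Hecke eigenvalues of $\pi$ satisfy
\begin{equation}\label{eq:hecke}
\sum_{\fn\text{ prime to }S}|\lambda(\fn)|^4\,\Nm\fn^{-1-\epsilon}\ll_\epsilon N^\epsilon .
\end{equation}

For $\varphi\in\bigotimes_{\p\in S}\pi_\p$, let $f_\varphi$ be the form obtained from $f$ on replacing $\varphi^0$ by $\varphi$. By reduction theory, $X$ is covered by the sets $xK_{\rm fin}$ with $x=n(t)a(y)\kappa_\infty$. Here $t\in\F_\infty$ is bounded, $\kappa_\infty\in K_\infty$, the finite part of $y$ lies in a finite set, and $y_\infty\in Y^{1/[\F:\Q]}\cdot(\text{a compact set})$ with $Y\ge1$. The measure in $Y$ is $Y^{-2}dY$. For such $x$ the Whittaker expansion reads
\begin{equation}\label{eq:fourier}
f_\varphi(x)=\sum_{\zeta\in\F^*}\varrho_x(\zeta)\,\varphi(\mu\zeta),\qquad
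|\varrho_x(\zeta)|^2\ll_{R,\epsilon} N^\epsilon\,\frac{|\lambda(\fn)|^2}{\Nm\fn}\,\frac{(Y|\zeta|_\infty)^{3/4}}{\Lambda(\zeta)^{R}}
\end{equation}
for every $R$. Here $\mu$ is a finite idele from a fixed finite set, and $\Lambda(\zeta)=1+\|\zeta y_\infty\|$ for a Euclidean norm on $\F_\infty$. The ideal $\fn$ is the part of $(\mu\zeta)$ prime to $S$, and must be integral. The bound combines the Rankin--Selberg formula for $\|f\|_2$, the estimate $L(1,\pi,\mathrm{Ad})\gg N^{-\epsilon}$, and the decay of archimedean Whittaker functions; see \cite{HL} and \cite[Sections 2.2 and 3.2]{MV}.

\section{Invariance and vanishing results for newvectors}

In this section we work at one prime $\p\in S$. Groups act diagonally on $\pi\otimes\bar\pi$, whose elements we regard as functions of $(y,y')$.

\subsection{Extra invariance and plane waves}
For $0\le r<c/2$ put
\[
J_r=\zxz{O^*}{\varpi^{-r}O}{\varpi^{c-r}O}{O^*},
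\]
a conjugate of $K_0(\varpi^{c-2r})$. For $r\ge1$, let $W_r$ be the span of the indicator functions $\delta_y$ of the sets $y+\varpi^rO$ with $y\in O^*$. For $r$ near $c/2$ these are close to the minimal vectors of \cite{HNS}.

\begin{lem}\label{lem:W}
Let $1\le r<c/2$.
\begin{enumerate}
\item[(i)] $W_r$ is stable under $J_r$.
\item[(ii)] If $0\le i\le r$ and $i+r\le c/2$, then $n(\varpi^{-i}O)$ and $\nb(\varpi^{c-r}O)$ commute on $W_r$.
\item[(iii)] The averages of $\varphi^0\otimes\bar\varphi^0$ over $n(\varpi^{-r}O)$, over $\nb(\varpi^{c-r}O)$ and over $J_r$ are equal. This also holds for $r=0$.
\item[(iv)] If $r\le c/4$, there is $\Delta\in O^*$ with $\nb(s)\delta_y=\psi(\varpi^{-c}\Delta s/y)\,\delta_y$ for all $s\in\varpi^{c-r}O$ and $y\in O^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the group
\[
L=\zxz{1+\varpi^rO}{O}{\varpi^cO}{1+\varpi^kO}.
\]
Its fixed space decomposes under $a(O^*)$ into characters $\nu$ with $c(\nu)\le r$. By \eqref{eq:hyp}, the $\nu$-part is the space of $K_1(\varpi^c)$-fixed vectors of $\pi\otimes\nu^{-1}$. By (T1) it is spanned by $\nu\mathbf 1_{O^*}$. So the fixed space of $L$ is $W_r$. With $x=bs$ we have
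\[
\big(\nb(s)n(b)\big)^{-1}n(b)\nb(s)=\zxz{1+x+x^2}{bx}{-sx}{1-x}.
\]
This lies in $L$ when $(b,s)$ belongs to $O\times\varpi^{c-r}O$ or to $\varpi^{-r}O\times\varpi^cO$. Commutators of $J_r$ and $L$ involving a diagonal generator also lie in $L$. So $J_r$ normalizes $L$, which gives (i). The displayed matrix lies in $L$ in the situation of (ii) as well.

The first average in (iii) is $\sum_y\delta_y\otimes\bar\delta_y$, a multiple of the orthogonal projection onto $W_r$. By (i) it is $J_r$-invariant, so it equals the third. The matrix $\left(\begin{smallmatrix}0&1\\ \varpi^c&0\end{smallmatrix}\right)$ normalizes $J_r$, exchanges its two unipotent subgroups, and sends $\varphi^0$ to a newvector of $\pi\otimes\omega^{-1}$. Applying what we have proved to that representation gives the second average. The case $r=0$ is trivial.

For (iv), the $\delta_y$ are eigenvectors of $n(\varpi^{-r}O)$ with distinct characters. By (ii) they are eigenvectors of $\nb(\varpi^{c-r}O)$. Write $\nb(s)\delta_1=\psi(\varpi^{-c}\Delta s)\delta_1$ with $\Delta\in O$, and conjugate by $a(y)$ to get the formula. If $\Delta$ were not a unit, $\varphi^0=\sum\delta_y$ would be fixed by $K_1(\varpi^{c-1})$.
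\end{proof}

\subsection{A vanishing result}
Put $j_0=v(2)+1$, $r_0=\lfloor c/2\rfloor-j_0$ and $O_1=1+\varpi^{j_0}O$. Let $\varphi^1$ be the indicator function of $O_1$.

\begin{lem}\label{lem:vanish}
Let $e\ge j_0$ and $e+2j_0\le j\le r_0$. Suppose that $j\le2e$ or $j\ge2e+2j_0$. If $v(s)=c-j$ and $\varphi=\nb(s)\varphi^1$, then
\[
\int\varphi(y+h)\overline{\varphi(y)}\,dy=0\qquad\text{whenever }v(h)=e .
\]
\end{lem}

\begin{proof}
Put $l=\lceil j/2\rceil$, so that $j_0\le l\le c/4$. Choose $\beta$ with $v(\beta)\ge-c/2$ such that $\omega(1+x)=\psi(\beta x)$ for $v(x)\ge c/4$. Take $y\in O_1$ and $\delta_y\in W_l$, and put $z=\varpi^{-c}\Delta/y$. For $t\in1+\varpi^lO$, $b\in\varpi^{-l}O$ and $t_1=1+bs$,
\begin{align*}
a(t)\nb(s)&=\nb(s)\,a(t)\,\nb(s(1-t)),\\
n(b)\nb(s)&=\nb(s)\,\nb(-bs^2/t_1)\,t_1^{-1}a(t_1^2)\,n(b/t_1).
\end{align*}
Here $v(bs)\ge c/4\ge l$. By Lemma \ref{lem:W}(iv), $a(t)$ multiplies $\nb(s)\delta_y$ by $\psi(-sz(t-1))$, and $n(b)$ multiplies it by $\psi(b\,\iota(y))$, where $\iota(y)=y-s\beta-s^2z$. Hence, up to a constant of modulus one, $\nb(s)\delta_y$ is the function
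\[
x\mapsto\psi(\eta(y)x)\ \text{ on }\ \iota(y)+\varpi^lO,\qquad
\eta(y)=-\frac{sz}{\iota(y)}=\frac{-s\varpi^{-c}\Delta}{y^2-s\beta y-s^2\varpi^{-c}\Delta}.
\]
Both $s\beta$ and $s^2\varpi^{-c}$ lie in $\varpi^{j_0}O$. So $\iota$ is an isometry of $O_1$, and
\begin{equation}\label{eq:eta}
v(\eta(y)-\eta(y'))=v(y-y')+v(2)-j\qquad(y,y'\in O_1).
\end{equation}

Suppose $j\ge2e+2j_0$. Translation by $h$ then matches pieces indexed by $y,y'$ with $v(y-y')=e$. By \eqref{eq:eta} their frequencies differ by an element of valuation less than $-l$, so the pieces are orthogonal.

Suppose $j\le 2e$. Then $h\in\varpi^lO$, and the integral is $\int_{O_1}\psi(h\eta(y))\,dy$. By \eqref{eq:eta}, $h\eta$ is a similarity from $O_1$ onto a coset of $\varpi^{e+2j_0-1-j}O$. This ideal is larger than $O$, so the integral is zero.
\end{proof}

\subsection{A Bessel inequality}
Let $\cV$ be the space of $K(k)$-fixed vectors in $\pi$. Its elements are supported on $\varpi^{-k}O$.

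\begin{prop}\label{prop:bessel}
There is $\varphi^*\in\cV$ such that $\varphi^0$ is a sum of $\lesssim1$ translates of $\varphi^*$, and
\[
\varphi^*\otimes\bar\varphi^*=\sum_{0\le e<k}Q_e^*.
\]
Here $Q_e^*\in\cV\otimes\bar\cV$ is fixed by $K(k-e)$, and for all $B\in\cV\otimes\bar\cV$,
\[
\int_K|\langle\kappa Q_e^*,B\rangle|^2\,d\kappa\lesssim q^{e-c}\|B\|^2 .
\]
\end{prop}

\begin{proof}
If $r_0<j_0$ then $c$ is bounded, and we take $\varphi^*=a(\varpi^k)\varphi^0$ with the single term $e=0$. Assume $r_0\ge j_0$.

For $j_0\le e\le r_0$, let $P_e$ be the average of $\varphi^1\otimes\bar\varphi^1$ over $n(\varpi^{-e}O)$. It is the indicator function of $\{(y,y')\in O_1^2: v(y-y')\ge e\}$. On $W_{r_0}$, restriction to a coset of $O_1$ is a linear combination of the operators $n(b)$ with $b\in\varpi^{-j_0}O$. By Lemma \ref{lem:W}(ii) it commutes with $\nb(\varpi^{c-r_0}O)$. So by Lemma \ref{lem:W}(iii), $P_e$ is also the average of $\varphi^1\otimes\bar\varphi^1$ over $\nb(\varpi^{c-e}O)$.

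Put $Q_e=P_e-P_{e+1}$ for $j_0\le e<r_0$, put $Q_{r_0}=P_{r_0}$, and let the other $Q_e$ be zero. Their sum is $\varphi^1\otimes\bar\varphi^1$. Each $Q_e$ is fixed by $n(\varpi^{-e}O)$, $\nb(\varpi^{c-e}O)$ and $a(O_1)$, and $\|Q_e\|^2\lesssim q^{-e}$. Take $\varphi^*=a(\varpi^k)\varphi^1$ and $Q_e^*=a(\varpi^k)Q_e$. Only the inequality remains to be proved.

We claim that if $j$ is as in Lemma \ref{lem:vanish}, then
\begin{equation}\label{eq:orth}
\langle gQ_e,Q_e\rangle=0\qquad\text{for }g\in J_j\setminus J_{j-1}.
\end{equation}
Write $g=n(-b)\nb(s)a(t)$ modulo the centre. If $t\notin O_1$, the two supports are disjoint. Otherwise the pairing is $\langle\nb(s)Q_e,n(b)Q_e\rangle$. If $v(s)>c-j$, then $v(b)=-j$. In that case $Q_e$ and $\nb(s)Q_e$ lie in $W_{j-1}\otimes\overline{W_{j-1}}$, and $n(b)W_{j-1}$ is orthogonal to $W_{j-1}$. If $v(s)=c-j$, then $\nb(s)Q_e$ is a combination of tensors $\varphi\otimes\bar\varphi$ with $\varphi$ as in Lemma \ref{lem:vanish}. On $O_1^2$, the function $n(b)Q_e$ depends only on $y-y'$ and is supported on $v(y-y')=e$. So that lemma gives \eqref{eq:orth}.

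For a compact open subgroup $J$, put
\[
\mathfrak b(J)=\sup_{\|B\|=1}\int_J|\langle gQ_e,B\rangle|^2\,dg .
\]
This is the norm of the operator on $L^2(J)$ with kernel $\langle g'Q_e,gQ_e\rangle$. Clearly $\mathfrak b(J')\le[J':J]\,\mathfrak b(J)$ for $J\subset J'$. When \eqref{eq:orth} holds, the operator for $J_j$ is block diagonal and $\mathfrak b(J_j)=\mathfrak b(J_{j-1})$. In the chain
\[
J_e\subset J_{e+1}\subset\dots\subset J_{r_0}\subset a(\varpi^{-k})Ka(\varpi^k)
\]
every index is $\lesssim1$, and \eqref{eq:orth} applies to all but boundedly many steps. So for the last group, $\mathfrak b\lesssim\mathfrak b(J_e)\le\Vol(J_e)\|Q_e\|^2\lesssim q^{e-c}$.
\end{proof}

\begin{lem}\label{lem:weight}
If $v(y)=i-k$ with $i\geq 0$, then $\sum_\varphi|\varphi(y)|^2\lesssim q^{k-i/2}$, where $\varphi$ runs over an orthonormal basis of $\cV$.
\end{lem}

\begin{proof}
Decompose $\cV$ under $a(O^*)$. Each character $\nu$ contributes at most $1$, since $|\varphi(y)|\le\|\varphi\|$ on the $\nu$-part. The translate of that part by $a(\varpi^{-k})$ consists of $K_1(\varpi^{2k})$-fixed vectors of $\pi\otimes\nu^{-1}$.

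If $L(s,\pi\otimes\nu^{-1})=1$, the contribution therefore vanishes unless $c(\pi\otimes\nu^{-1})\le2k-i$. By (T2) there are at most $2q^{k-i/2}$ such $\nu$. At most two other characters remain. For these, the values $\varphi(\varpi^{i-k})$ satisfy for $i>2k$ a linear recurrence of order at most two, with roots of modulus at most $q^{7/64-1/2}$. They contribute $\lesssim\min(1,q^{k-i/2})$.
\end{proof}

\section{The fourth moment}

\begin{prop}\label{prop:L4}
We have $\|f\|_4\lesssim1$.
\end{prop}

\begin{proof}
Take tensor products over $S$ in Proposition \ref{prop:bessel}. It suffices to bound $\|f_{\varphi^*}\|_4$. Fix $x$ as in \eqref{eq:fourier}, and define $\varphi_x\in\cV$ by $f_\varphi(x)=\langle\varphi,\varphi_x\rangle$. For $\kappa\in K_S$,
\[
|f_{\varphi^*}(x\kappa)|^2=\sum_e\langle\kappa Q_e^*,\varphi_x\otimes\bar\varphi_x\rangle ,
\]
and there are $\lesssim1$ tuples $e$. The vector $\kappa Q_e^*$ is fixed by $n(\varpi^{k-e}O)$, so we may average $\varphi_x\otimes\bar\varphi_x$ over this group. The average is $\sum_\alpha\varphi_{x,\alpha}\otimes\bar\varphi_{x,\alpha}$, where $\alpha$ runs over the cosets of $\varpi^{e-k}O$ in $\varpi^{-k}O$ and $\varphi_{x,\alpha}$ is the restriction of $\varphi_x$ to $\alpha$. Thus
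\begin{equation}\label{eq:L4a}
\int_{K_S}|f_{\varphi^*}(x\kappa)|^4\,d\kappa\lesssim\max_e\,q^{e-c}\sum_\alpha\|\varphi_{x,\alpha}\|^4 .
\end{equation}

The $\zeta$ in \eqref{eq:fourier} with $\mu\zeta\in\alpha$ lie in one coset of a fractional ideal of norm $\asymp q^{e-k}$. All successive minima of a fractional ideal are comparable. So for large $R$ and $0\le e\le k$,
\begin{equation}\label{eq:lattice}
\sum_{\mu\zeta\in\alpha}\Lambda(\zeta)^{-R}\ll q^{k-e}.
\end{equation}

Now $\|\varphi_{x,\alpha}\|^2=\sum_\varphi|f_\varphi(x)|^2$, summed over an orthonormal basis of the elements of $\cV$ supported on $\alpha$. Choose a basis of eigenvectors of $n(O)$, so that each $\varphi$ is supported on one coset of $O$. Apply Cauchy--Schwarz to \eqref{eq:fourier}, using \eqref{eq:lattice} with $e=k$, and then sum over $\varphi$ by Lemma \ref{lem:weight}. If $v(\mu\zeta)=i-k$, then $Y|\zeta|_\infty\asymp\Nm\fn/X_i$ with $X_i=q^{k-i}/Y$. We obtain
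\[
\|\varphi_{x,\alpha}\|^2\lesssim\sum_{i\ge0}q^{k-i/2}X_i^{-3/4}\,\Sigma(\alpha,i),\qquad
\Sigma(\alpha,i)=\sum_{\substack{\mu\zeta\in\alpha\\ v(\mu\zeta)=i-k}}\frac{|\lambda(\fn)|^2}{\Nm\fn^{1/4}\Lambda(\zeta)^{R}} .
\]
For given $i$ and $\fn$, the $\zeta$ form at most one orbit of the unit group. By Dirichlet's unit theorem, the sum of $\Lambda(\zeta)^{-R}$ over this orbit is $\ll(X_i/\Nm\fn)^{1/2+\epsilon}$. So Cauchy--Schwarz, \eqref{eq:lattice} and \eqref{eq:hecke} give
\[
\sum_\alpha\Sigma(\alpha,i)^2\ll N^\epsilon q^{k-e}X_i^{1/2+\epsilon}.
\]
By Minkowski's inequality,
\[
\Big(\sum_\alpha\|\varphi_{x,\alpha}\|^4\Big)^{1/2}\lesssim N^\epsilon q^{k-e/2}Y^{1/2}\sum_{i\ge0}X_i^{\epsilon/2}\lesssim N^{2\epsilon}q^{k-e/2}Y^{(1-\epsilon)/2}.
\]
Since $q^{2k-c}\le N_0$, the integral \eqref{eq:L4a} is $\lesssim N^{4\epsilon}Y^{1-\epsilon}$. Integrating against $Y^{-2}dY$ finishes the proof.
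\end{proof}

\section{Weyl sums along horocycles}

\begin{defn}
A \emph{phase} at $\p$ is a function $\theta:O\to O$, together with a function $\theta':O\to O^*$, such that
\begin{equation}\label{eq:phase}
|\theta(u+t)-\theta(u)-\theta'(u)t|\le|t|^2\qquad(u,t\in O).
\end{equation}
\end{defn}

Exchanging $u$ and $u+t$ shows that $|\theta'(u+t)-\theta'(u)|\le|t|$. Choose a phase and an element $\xi_\p\in\F_\p$ at each $\p\in S$, and put
\[
I(g)=\int_{O_S}\big(|f|^2-M_f\big)(g\nb(u))\,\psi(\xi\theta(u))\,du .
\]
Fix a compact symmetric neighbourhood $\cB$ of $1$ in $G(\F_\infty)$. The function
\[
H(g)=\#\big(g^{-1}G(\F)g\cap\cB^4K_{\rm fin}\big)
\]
is bounded on compact subsets of $X$.

\begin{theo}\label{thm:horo}
Uniformly in $g\in G(\A)$, $\xi$ and $\theta$, we have $I(g)\lesssim H(g)^{1/2}N^{-1/342}$.
\end{theo}

We begin with three reductions. First put $m_\p=\max(1,-v(\xi_\p))$. The function $\psi(\xi\theta(u))$ depends only on $u$ modulo $\varpi^m$. If $m_\p\ge2$, it has mean zero on each coset of $\varpi^{m_\p-1}O_\p$, by \eqref{eq:phase}. So $I=0$ unless $m_\p\le c_\p$ for all $\p$, and we assume this.

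Next, for $S'\subset S$, let $I'$ be defined like $I$ but with the integral taken only over $O_{S'}$. Put
\[
\cB'=\cB\times\prod_{\p\notin S'}K_\p,\qquad \cI(S')=\int_{\cB'}|I'(gg')|\,dg' .
\]
At $\p\in S\setminus S'$, the function $I'$ is invariant under the upper triangular subgroup of $K_\p$. The product of $\nb(O)$ with that subgroup has volume $q/(q+1)$. Taking absolute values therefore gives
\begin{equation}\label{eq:subset}
\cI(S)\lesssim\cI(S').
\end{equation}

Finally, Sobolev's inequality bounds $|I(g)|$ by the $L^1$ norms on $g\cB$ of boundedly many derivatives of $I$. (Derivative bounds play the same role in \cite{GP}.) By polarization, each such derivative of $|f|^2$ is a bounded linear combination of functions $|f_1|^2$, where $f_1\in\pi$ is again a unit newform with bounded archimedean components. So it suffices to prove the bound of Theorem \ref{thm:horo} for $\cI(S)$.

From now on $H=H(g)$, and tuples are indexed by $S'$. For $0\le r<c/2$, let $F_r$ be the average of $|f|^2-M_f$ over $\nb(\varpi^{c-r}O_{S'})$. By Lemma \ref{lem:W}(iii) and Proposition \ref{prop:L4},
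\begin{equation}\label{eq:Fr}
F_r\text{ is right $J_r$-invariant},\qquad\|F_r\|_2\lesssim1 .
\end{equation}

\subsection{Returns of the horocycle}
Let $\gamma\in G(\F_\p)$ have a representative $\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)$ whose determinant $d$ is a unit. Put $w=\gamma_1+\gamma_2u$ and $\gamma u=(\gamma_3+\gamma_4u)/w$. In $G(\F_\p)$ we have
\begin{equation}\label{eq:cocycle}
\gamma\,\nb(u)=\nb(\gamma u)\,a(w^2/d)\,n(\gamma_2/w).
\end{equation}
Define
\[
U_\gamma=\{u\in O: w\in O^*,\ \gamma u\in O\},\qquad j(\gamma)=\max(0,-v(\gamma_2)).
\]
If $\gamma$ has no such representative, put $U_\gamma=\emptyset$. Let
\[
\cR_r=\nb(O)J_r=\nb(O)\,a(O^*)\,n(\varpi^{-r}O).
\]
In these three coordinates, Haar measure on $\cR_r$ is $q^{r+1}/(q+1)$ times the product of the probability measures. For $u\in O$, \eqref{eq:cocycle} shows that $\gamma\nb(u)\in\cR_r$ if and only if $u\in U_\gamma$ and $j(\gamma)\le r$. On $U_\gamma$ put
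\[
\theta_\gamma(u)=\theta(\gamma u)-\theta(u),\qquad \theta_\gamma'(u)=dw^{-2}\theta'(\gamma u)-\theta'(u).
\]
Let $\Gamma$ be the set of $\gamma\in g^{-1}G(\F)g$ whose component away from $S'$ lies in $\cB'\cB'$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item[(i)] The number of $\gamma\in\Gamma$ with $U_\gamma\ne\emptyset$ and $j(\gamma)=j$ at the primes of $S'$ is $\lesssim Hq^{2j}$.
\item[(ii)] At one prime, let $j=j(\gamma)$ and $l\geq0$. If $l=0$ or $j>v(2)$, then
\[
\Vol\{u\in U_\gamma: v(\theta'_\gamma(u))\ge l\}\lesssim q^{-j-l}.
\]
\item[(iii)] If $v(2)<j<m$, then $\int_{U_\gamma}\psi(\xi\theta_\gamma(u))\,du\lesssim q^{-(m+j)/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:cocycle}, the $\gamma$ in (i) lie in $Ka(\varpi^{2j})K$ at $S'$. This is a union of $\lesssim q^{2j}$ cosets $xK$. If $\gamma$ and $\gamma'$ lie in the same coset, then $\gamma^{-1}\gamma'\in\cB^4K_{\rm fin}$. This proves (i).

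Part (ii) is trivial for $j=0$, so let $j\ge1$ and $U_\gamma\neq\emptyset$. We have
\begin{equation}\label{eq:mobius}
\gamma u'-\gamma u=d(u'-u)/(ww').
\end{equation}
Hence $U_\gamma$ is the whole set $\{u:w\in O^*\}$, which has volume at most $q^{-j}$. Suppose $j>v(2)$ and $w\equiv w'\bmod 2\varpi$. Then $|w^{-2}-w'^{-2}|=|2|q^j|u-u'|$. This dominates the changes in $\theta'(u)$ and $\theta'(\gamma u)$, so
\[
|\theta'_\gamma(u)-\theta'_\gamma(u')|=|2|\,q^j|u-u'| .
\]
Summing over the classes of $w$ modulo $2\varpi$ gives (ii).

For (iii) put $l_0=\lceil(m+j)/2\rceil>j$. Translation by $t\in\varpi^{l_0}O$ preserves $U_\gamma$. By \eqref{eq:phase} and \eqref{eq:mobius},
\[
|\theta_\gamma(u+t)-\theta_\gamma(u)-\theta'_\gamma(u)t|\le q^j|t|^2\le q^{-m}.
\]
Averaging over $t$ restricts the integral to $v(\theta_\gamma'(u))\ge m-l_0$. Now apply (ii).
\end{proof}

\subsection{Small conductor}

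\begin{prop}\label{prop:low}
If $m<c/2$ at every prime of $S'$, then $\cI(S')\lesssim H^{1/2}q^{-\frac38(c/2-m)}$.
\end{prop}

\begin{proof}
Let $r=\lfloor(c-1)/2\rfloor$, and let $F$ be the average of $F_r$ over $\nb(\varpi^mO)$. This is also the average of $|f|^2-M_f$ over $K_0(\varpi^m)$. We may replace $|f|^2-M_f$ by $F$ in $I'$, so
\[
\cI(S')\lesssim\int_{\cB K_{\rm fin}}|F(g\rho)|\,d\rho\ll H^{1/2}\|F\|_2 .
\]
The group $J_r$ has index $\lesssim1$ in $a(\varpi^{-k})Ka(\varpi^k)$, so \eqref{eq:decay} applies to $a(\varpi^k)F_r$. Conjugation by $a(\varpi^k)$ turns $\nb(u)$ into $\nb(\varpi^{-k}u)$. Hence
\[
\|F\|_2^2=q^m\int_{\varpi^mO}\langle\nb(u)F_r,F_r\rangle\,du\lesssim q^m\int_{\varpi^mO}q^{-\frac34\max(0,\,k-v(u))}du\lesssim q^{-\frac34(k-m)} .\qedhere
\]
\end{proof}

\subsection{Intermediate conductor}

\begin{prop}\label{prop:mid}
Let $S'=S$ and $e=\min(c-m,\lfloor m/3\rfloor)$. Then $\cI(S)\lesssim H^{1/2}q^{-e/2}$.
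\end{prop}

\begin{proof}
We have $e\le c/4$. Since $m\le c-e$, we may replace $|f|^2-M_f$ by $F_e$ in $I$. Choose $\varepsilon(g')$ of modulus one with $\varepsilon(g')I(gg')\ge0$. Define a function supported on $\cB'\cR_e$ by
\[
\Psi_0(g'\nb(u)\kappa)=\varepsilon(g')\,\psi(\xi\theta(u))\qquad(g'\in\cB',\ u\in O,\ \kappa\in J_e),
\]
and let $\Psi(x)=\sum_{\gamma\in G(\F)}\Psi_0(g^{-1}\gamma x)$. By \eqref{eq:Fr},
\[
\cI(S)=\Vol(\cR_e)^{-1}\int_XF_e\Psi\lesssim q^{-e}\|\Psi\|_2 .
\]
Unfolding and using \eqref{eq:cocycle},
\[
\|\Psi\|_2^2=\sum_{\gamma\in\Gamma}\int\Psi_0(\gamma\rho)\overline{\Psi_0(\rho)}\,d\rho\lesssim q^e\sum_{\substack{\gamma\in\Gamma\\ j(\gamma)\le e}}\Big|\int_{U_\gamma}\psi(\xi\theta_\gamma(u))\,du\Big| .
\]
By Lemma \ref{lem:count} and $3e\le m$, the last sum is
\[
\lesssim H\prod_{\p\in S}\Big(\sum_{0\le j\le v(2)}q^{j}+\sum_{v(2)<j\le e}q^{(3j-m)/2}\Big)\lesssim H.\qedhere
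\]
\end{proof}

\subsection{Large conductor}
Write $\psi_r(x)=\psi(\varpi^{-r}x)$. We need one exponential sum, at a single prime.

\begin{lem}\label{lem:expsum}
Let $\Delta\in O^*$, let $h_1,h_2,h_3$ have valuation $e$ with $0\le e\le r$, and let $s_1,\dots,s_4\in O$ and $s_0=s_4$. Put
\[
z_0=z,\quad z_1=z_0+h_1,\quad z_2=z_1-h_2,\quad z_3=z_2+h_3,\qquad\Theta(z)=\sum_{i=0}^3\frac{s_{i+1}-s_i}{z_i}.
\]
Let $\sigma=\min(r,v(s_1-s_2))$ and $\tau=\min(r,v(h_2-h_3))-e$. Then for $r\geq1$,
\[
\sum_z\psi_r(\Delta\Theta(z))\lesssim q^{9r/10+(6e+\sigma+2\tau)/5},
\]
where $z$ runs over the classes modulo $\varpi^r$ for which all $z_i$ are units.
\end{lem}

\begin{proof}
The bound is trivial if $\sigma=r$ or $\tau+e=r$, so suppose not. Averaging over translations by $\varpi^{\lceil r/2\rceil}O$ restricts the sum to $v(\Theta'(z))\ge\lfloor r/2\rfloor$. Up to a unit, $\Theta'(z)$ equals
\[
P(z)=\sum_i(s_{i+1}-s_i)\prod_{i'\ne i}z_{i'}^2 .
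\]
The terms in $z^6$ cancel, so $\deg P\le5$. Also $P(-h_1)=(s_2-s_1)h_1^2h_2^2(h_3-h_2)^2$. So the largest coefficient of $P$ has size $\|P\|\ge q^{-6e-\sigma-2\tau}$.

For $z\in O$ we have $|P(z)|=\|P\|\prod|z-\zeta|$, where $\zeta$ runs over the integral roots of $P$ in an algebraic closure. Hence $\Vol\{z\in O:|P(z)|\le\eta\}\le5(\eta/\|P\|)^{1/5}$. Take $\eta=q^{-\lfloor r/2\rfloor}$.
\end{proof}

\begin{prop}\label{prop:top}
Put $e=c-m$. If $S'\neq\emptyset$, and $c\ge8$ and $e\le c/88$ at every prime of $S'$, then
\[
\cI(S')\lesssim H^{1/2}q^{-c/160+11e/20}.
\]
\end{prop}

\begin{proof}
Let $r=\lfloor c/4\rfloor$. As $m\ge2$, the term $M_f$ does not contribute to $I'$.

\emph{Step 1: plane waves.} For $x\in G(\A)$, Lemma \ref{lem:W}(iv) with $z=\Delta/y$ gives
\[
f\big(x\,n(\varpi^{-r}s)\,\nb(\varpi^{c-r}t)\big)=\sum_{z\in(O/\varpi^r)^*}\alpha_x(z)\,\psi_r(tz+\Delta s/z)\qquad(s,t\in O)
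\]
for certain numbers $\alpha_x(z)$. Define
\[
G_x(h,s)=\int_O|f|^2\big(x\,n(\varpi^{-r}s)\,\nb(\varpi^{c-r}t)\big)\,\psi_r(ht)\,dt .
\]
Then $G_x(h,s)=\sum_{z,z'}\alpha_x(z)\mathsf A_{h,s}(z,z')\overline{\alpha_x(z')}$, where
\[
\mathsf A_{h,s}(z,z')=\mathbf 1_{z'=z+h}\;\psi_r\big(\Delta s(1/z-1/z')\big)\qquad\big(z,z'\in(O/\varpi^r)^*\big).
\]
The function $x\mapsto\|\alpha_x\|^2=G_x(0,0)$ is an average of translates of $|f|^2$. So its $L^2(X)$ norm is $\lesssim1$.

\emph{Step 2: collecting the returns.} Write the elements of $\cB'\cR_r$ as
\[
\rho=g'\,\nb(u)\,a(y)^{-1}n(-\varpi^{-r}s),
\]
and put $s(\rho)=s$ and $h(\rho)=\xi\varpi^c\theta'(u)y$. Then $v(h(\rho))=e$. In $I'(gg')$, replace $u$ by $u+\varpi^{c-r}yt$ and average over $t\in O$. By \eqref{eq:phase} and the $a(O^*)$-invariance of $f$, for every $y\in O^*$ and $s\in O$,
\[
I'(gg')=\int_O\psi(\xi\theta(u))\,G_{g\rho}(h(\rho),s(\rho))\,du .
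\]
Take absolute values and integrate over $g'$, $y$ and $s$. Let $R(x)$ be the finite set $\cB'\cR_r\cap g^{-1}G(\F)x$. Since $G_x$ is left $G(\F)$-invariant in $x$, we obtain
\[
\cI(S')\lesssim q^{-r}\int_X\sum_{\rho\in R(x)}|G_x(h(\rho),s(\rho))|\,dx .
\]
The inner sum is at most $\|\alpha_x\|^2\|\mathsf A_x\|$. Here $\|\cdot\|$ is the operator norm, and
\[
\mathsf A_x=\sum_{\rho\in R(x)}\varepsilon_\rho\,\mathsf A_{h(\rho),s(\rho)}
\]
for suitable $\varepsilon_\rho$ of modulus one. Therefore
\begin{equation}\label{eq:top1}
\cI(S')\lesssim q^{-r}\Big(\int_X\|\mathsf A_x\|^2dx\Big)^{1/2}.
\end{equation}

\emph{Step 3: pairs of returns.} We claim that for $0\le\sigma\le r$ and $0\le\tau\le r-e$,
\begin{align}
\int_X\#\{(\rho,\rho')\in R(x)^2: s(\rho)\equiv s(\rho')\bmod\varpi^{\sigma}\}\,dx&\lesssim Hq^{2r-\sigma},\label{eq:pairs}\\
\int_X\#\{(\rho,\rho')\in R(x)^2: h(\rho)\equiv h(\rho')\bmod\varpi^{e+\tau}\}\,dx&\lesssim Hq^{2r-\tau}.\label{eq:pairh}
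\end{align}
Each integral unfolds to a sum over $\gamma\in\Gamma$. The term for $\gamma$ is the volume of the set of $\rho\in\cB'\cR_r$ such that $\gamma\rho\in\cB'\cR_r$ and the congruence holds for $(\rho,\gamma\rho)$. This requires $u\in U_\gamma$ and $j(\gamma)\le r$. By \eqref{eq:cocycle},
\[
s(\gamma\rho)-s(\rho)=-\varpi^r\gamma_2\,y/w,\qquad h(\gamma\rho)-h(\rho)=\xi\varpi^cy\,\theta_\gamma'(u).
\]
So the first congruence says $j(\gamma)\le r-\sigma$, and the second says $v(\theta'_\gamma(u))\ge\tau$. By Lemma \ref{lem:count}, the two integrals are respectively
\[
\lesssim Hq^r\prod_\p\sum_{j\le r-\sigma}q^{j}\qquad\text{and}\qquad
\lesssim Hq^r\prod_\p\Big(\sum_{j\le v(2)}q^j+\sum_{v(2)<j\le r}q^{j-\tau}\Big).
\]
This proves the claim.

For $\rho,\rho'\in R(x)$ define the tuples
\[
\sigma(\rho,\rho')=\min\big(r,v(s(\rho)-s(\rho'))\big),\qquad \tau(\rho,\rho')=\min\big(r,v(h(\rho)-h(\rho'))\big)-e .
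\]
Let $E_1(x)$ be the number of pairs with $h(\rho)\equiv h(\rho')\bmod\varpi^r$, and let
\[
E_2(x)=\sum_{\rho,\rho'\in R(x)}\big(q^{3\sigma(\rho,\rho')/5}+q^{3\tau(\rho,\rho')/5}\big).
\]
By \eqref{eq:pairs} and \eqref{eq:pairh},
\begin{equation}\label{eq:E}
\int_XE_1\lesssim Hq^{r+e},\qquad\int_XE_2\lesssim Hq^{2r}.
\end{equation}

\emph{Step 4: the fourth power.} We have $\|\mathsf A_x\|^4\le\operatorname{tr}(\mathsf A_x\mathsf A_x^*\mathsf A_x\mathsf A_x^*)$. Expand the trace over $\rho_1,\dots,\rho_4\in R(x)$, and write $h_i=h(\rho_i)$ and $s_i=s(\rho_i)$. A term vanishes unless
\begin{equation}\label{eq:quad}
h_1-h_2+h_3-h_4\equiv0\bmod\varpi^r .
\end{equation}
In that case it is, up to a factor of modulus one, the product over $S'$ of the sums in Lemma \ref{lem:expsum}. Since $q^{(\sigma+2\tau)/5}\le q^{3\sigma/5}+q^{3\tau/5}$, the term is
\[
\lesssim q^{9r/10+6e/5}\big(q^{3\sigma(\rho_1,\rho_2)/5}+q^{3\tau(\rho_2,\rho_3)/5}\big).
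\]
By Cauchy--Schwarz, at most $E_1(x)$ pairs have any prescribed difference $h(\rho)-h(\rho')$ modulo $\varpi^r$. So once $(\rho_1,\rho_2)$ or $(\rho_2,\rho_3)$ is fixed, \eqref{eq:quad} leaves at most $E_1(x)$ choices for the other pair. Thus
\[
\|\mathsf A_x\|^4\lesssim q^{9r/10+6e/5}E_1(x)E_2(x).
\]
By \eqref{eq:E} and Cauchy--Schwarz, $\int_X\|\mathsf A_x\|^2dx\lesssim Hq^{39r/20+11e/10}$. Now \eqref{eq:top1} gives $\cI(S')\lesssim H^{1/2}q^{-r/40+11e/20}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
For $0\le x\le1$ put
\[
d_1(x)=\tfrac38\max(0,\tfrac12-x),\quad d_2(x)=\tfrac12\min(1-x,\tfrac x3),\quad d_3(x)=\tfrac1{160}\max\big(0,1-88(1-x)\big).
\]
Apply Propositions \ref{prop:low}, \ref{prop:mid} and \ref{prop:top}, each with the largest allowed $S'$. By \eqref{eq:subset},
\[
\cI(S)\lesssim H^{1/2}\prod_{\p\in S}q_\p^{-c_\p d_i(m_\p/c_\p)}\qquad(i=1,2,3).
\]
Primes with $c_\p<8$ cost only a power of $N_0$. If $S'$ is empty, the bound follows from Proposition \ref{prop:mid}.

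We have $6d_1+176d_2+160d_3\ge1$. Indeed, $6d_1+176d_2\ge9/8$ on $[0,\frac12]$, while $176d_2>1$ on $[\frac12,\frac34]$ and $176d_2+160d_3\ge1$ on $[\frac34,1]$. The geometric mean of the three bounds, with weights $\frac6{342},\frac{176}{342},\frac{160}{342}$, gives $\cI(S)\lesssim H^{1/2}N^{-1/342}$.
\end{proof}

\section{Application to mass equidistribution on a nonsplit torus}

As in \cite{Hu16}, write $\E=\F(\sqrt D)$ with $D$ integral, and embed $\E$ by $x+y\sqrt D\mapsto\left(\begin{smallmatrix}x&y\\ yD&x\end{smallmatrix}\right)$. Implied constants may now depend on $D$.

\begin{theo}\label{thm:main}
There is a constant $A$, depending only on $\F$, with the following property. Let $f$ be an $L^2$-normalized cuspidal newform on $\GL_2$ over $\F$, with bounded archimedean components and unitary central character satisfying \eqref{eq:hyp}. Let $N$ and $N_0$ be the norms of its level and of the radical of its level. Then for every character $\Omega$ of $[T]$,
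\[
\int_{[T]}|f|^2(t)\,\Omega(t)\,dt=\int_{[T]}M_f(t)\,\Omega(t)\,dt+O\big(N_0^AN^{-1/350}\big).
\]
The implied constant depends only on $\F$, $D$ and the archimedean bounds for $f$.
\end{theo}

\begin{proof}
Let $\p\in S$ have residue characteristic $p$, and put $\mathfrak d=pDO$. For $u\in\mathfrak d$, consider the torus element
\[
t(u)=\zxz{1}{u/D}{u}{1}=\nb(u)\zxz{1}{u/D}{0}{1-u^2/D}.
\]
The last factor fixes $|f|^2$ and $M_f$. In $G(\F_\p)$ the $t(u)$ form a group, with law $(u+u')/(1+uu'/D)$. The series
\[
\theta(u)=\sqrt D\,\operatorname{artanh}(u/\sqrt D)=\sum_{i\ge0}\frac{u^{2i+1}}{(2i+1)D^i}
\]
turns this law into addition. For $i\ge1$ we have $|pD|^{2i-1}\le|(2i+1)D^i|$. So on $\mathfrak d$ the function $\theta$ satisfies \eqref{eq:phase}, as well as $|\theta(u)-u|\le|pD|^2$ and $|\theta'(u)-1|\le|pD|$.

In particular $\theta$ is an isometry of $\mathfrak d$ onto itself. Hence $\Omega(t(u))=\psi(\xi\theta(u))$ for some $\xi\in\F_\p$. The same estimates show that setting $\theta(u)=u$ on $O\setminus\mathfrak d$ makes $\theta$ a phase. For $u\in O$,
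\[
\Vol(\mathfrak d)^{-1}\mathbf 1_{\mathfrak d}(u)=\sum_{\xi'\in\mathfrak d^{-1}/O}\psi(\xi'\theta(u)).
\]

In $\int_{[T]}(|f|^2-M_f)\Omega$, translate by $t(u)$ and average over $u\in\prod_{\p\in S}\mathfrak d_\p$. The result is a sum of $\lesssim1$ integrals $\int_{[T]}\Omega(t)I(t)\,dt$, where $I$ is formed with $\xi+\xi'$ in place of $\xi$. Since $[T]$ is compact, $H$ is bounded on it. Theorem \ref{thm:horo} therefore gives the bound $\lesssim N^{-1/342}$.
\end{proof}

\begin{cor}\label{cor:main}
Suppose also that $M_f=1$. For every $\Phi\in L^2([T])$, which may depend on $f$,
\[
\int_{[T]}\Big|\int_{[T]}|f(st)|^2\Phi(t)\,dt-\int_{[T]}\Phi\Big|^2ds\ll N_0^{2A}N^{-1/175}\|\Phi\|_2^2 .
\]
\end{cor}

\begin{proof}
Expand $\Phi$ in characters, and apply Parseval's identity and Theorem \ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:Mf}
By \eqref{eq:Mf}, $M_f=1$ if $\F$ has odd narrow class number or if $\pi$ is not dihedral. In general $M_f$ cannot be replaced by $1$. Suppose that $\pi\otimes\chi\simeq\pi$ for a nontrivial $\chi$ unramified at every place. Then $f\cdot(\chi\circ\det)=\pm f$ by uniqueness of the newvector and Schur's lemma. So $f$ vanishes on half of $X$, and its mass does not equidistribute on $[T]$.
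\end{rem}

\end{document}
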